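\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}

\title{An elementary proof of the Ding--Sun--Zhao bound\\
for odd integers not of the form $p+2^a+2^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(x)$ count the odd positive integers up to $x$ that are not the sum of a
prime and two powers of two. Sharpening a theorem of Pan, Ding, Sun and Zhao
proved in 2026 that, for each $\eta>0$,
\[
  N(x)\gg_\eta x\exp\left(-(4+\eta)\frac{\log\log\log x}{\log\log x}\log x\right).
\]
Their argument depends on Stewart's theorem on large prime factors of cyclotomic
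values and on the Brun--Titchmarsh inequality. We give a short proof of the same
bound which needs neither. It rests on the pigeonhole principle and an elementary
count of coverings.
\end{abstract}

\section{Introduction}

The question of which odd numbers are the sum of a prime and a power of two is
usually associated with de Polignac \cite{Polignac}, who claimed in 1849 that all
large ones are. In fact both the representable and the non-representable odd
numbers have positive lower density. The first statement is due to Romanoff
\cite{Romanoff}, and the second to van der Corput \cite{Corput} and Erd\H os
\cite{Er50}. Erd\H os used covering congruences to exhibit a whole arithmetic
progression of exceptions.

Exceptions are harder to find once a second power of two is allowed. Put
\[
  N(x)=\big|\{1\le n\le x:\ n\text{ is odd, and }n\ne p+2^a+2^b
  \text{ for all primes }p\text{ and integers }a,b\ge0\}\big|.
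\]
(Requiring $a,b\ge1$ could only increase this count.) Crocker \cite{Cr} showed
that there are infinitely many exceptions, and Erd\H os asked whether
$N(x)\gg x$; see \cite[A19]{Guy}. After conditional work in \cite{GS,CFT}, Pan
\cite{Pan} obtained
\[
  N(x)\gg x\exp\left(-C\frac{\log\log\log\log x}{\log\log\log x}\log x\right)
\]
with an absolute constant $C$.

The purpose of this note is to give a simple proof of the following stronger
estimate.

\begin{theorem}[Ding, Sun and Zhao \cite{DSZ}]\label{thm:main}
For every $\eta>0$ and all sufficiently large $x$,
\[
  N(x)\gg_\eta x\exp\left(-(4+\eta)\frac{\log\log\log x}{\log\log x}\log x\right).
\]
\end{theorem}

The proofs in \cite{Pan} and \cite{DSZ} place $n$ in one progression modulo $W$,
chosen so that $n-2^a-2^b$ shares a factor with $W$ for most pairs $(a,b)$. The
other pairs are treated by the Brun--Titchmarsh inequality. This brings in the
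factor $W/\varphi(W)$, which is controlled in \cite{DSZ} by Stewart's theorem
\cite{Stewart}, a deep application of linear forms in $p$-adic logarithms.

We instead cover \emph{every} pair by a congruence. A greedy choice of residues
leaves so few pairs that each can be given a prime of its own. A single
assignment of these primes would produce too thin a progression, but there are
many assignments, and Lemma~\ref{lem:count} shows that together they lose almost
nothing. This count is the new step. With it no upper bound sieve is needed, and
$W/\varphi(W)$ never appears. The partition of the moduli and the random
construction of \cite{DSZ} are not needed either.

The other ideas come from earlier work. The use of Fermat numbers is Crocker's,
and the reduction to a few differences $b-a=t2^m$ is Pan's. From \cite{DSZ} we
take the use of primes modulo which $2$ has order $d$, with $d$ running over
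integers up to nearly $\sqrt{\log x}$. Choosing residues greedily, and spending
one prime on each survivor, are standard devices in the constructions of large
prime gaps that descend from Erd\H os \cite{Er35} and Rankin \cite{Rankin}.

\section{Auxiliary results}

The letters $p$, $q$ and $\ell$ denote primes, $(u,v)$ denotes a greatest common
divisor, and $\ord_q(2)$ is the order of $2$ modulo $q$. About the distribution
of primes we use only the elementary lower bounds of Euler and Chebyshev,
\begin{equation}\label{eq:primes}
  \sum_{q\le y}\frac1q\ge\log\log y-O(1),
  \qquad
  \pi(y)\gg\frac{y}{\log y}
  \qquad(y\ge3);
\end{equation}
see \cite[Theorems 427 and 7]{HW}.

Let $\Phi_d$ be the $d$-th cyclotomic polynomial, so that
$\Phi_{2^{s+1}}(2)=2^{2^s}+1$ is a Fermat number. Our first lemma is part of a
theorem of Bang \cite{Bang} from 1886. We include the standard argument
(cf.\ \cite{BV}) for completeness.

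\begin{lemma}\label{lem:bang}
Suppose that $d\ge2$ is a power of $2$ or is sufficiently large. Then $\Phi_d(2)$
has a prime factor $q_d$ with $\ord_{q_d}(2)=d$.
\end{lemma}

\begin{proof}
Let $q\mid\Phi_d(2)$ with $\ord_q(2)\ne d$. Since $q\mid 2^d-1$, the prime $q$ is
odd and $u=2^{d/\ell}\equiv1\pmod q$ for some prime $\ell\mid d$. Now $\Phi_d(2)$
divides $(u^\ell-1)/(u-1)$, and
\[
  \frac{u^\ell-1}{u-1}\equiv \ell+\binom{\ell}{2}(u-1)\pmod{q^2}.
\]
Hence $\ell=q$, and the right side is congruent to $q$ modulo $q^2$. Thus
$q\mid d$ and $q^2\nmid\Phi_d(2)$.

If the lemma fails for $d$, it follows that $\Phi_d(2)\mid d$. This is impossible
when $d$ is a power of $2$, as $\Phi_d(2)$ is then odd and greater than $1$. It
is also impossible for large $d$, because $\varphi(d)\gg\sqrt d$ and
\[
  \Phi_d(2)=2^{\varphi(d)}\prod_{j\mid d}(1-2^{-j})^{\mu(d/j)}
  \ge 2^{\varphi(d)}\prod_{j\ge1}(1-2^{-j})\gg 2^{\varphi(d)}.\qedhere
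\]
\end{proof}

We fix one such $q_d$ for each of these $d$. The primes $q_d$ are distinct, since
the orders differ, and they satisfy $d<q_d<2^d$.

The second lemma describes the greedy choice of residues.

\begin{lemma}\label{lem:greedy}
Let $\calC$ be a finite nonempty set of integers, and let $\nu(q)$ be the number
of residue classes modulo $q$ that meet $\calC$. For every squarefree $Q$ there
is a class $\beta\pmod Q$ such that
\[
  \big|\{c\in\calC:(\beta-c,Q)=1\}\big|
  \le|\calC|\exp\bigg(-\sum_{q\mid Q}\frac1{\nu(q)}\bigg).
\]
\end{lemma}

\begin{proof}
Take the primes $q\mid Q$ in turn. Choose $\beta$ modulo $q$ to be a class
containing the largest number of the remaining elements of $\calC$, and delete
those elements. This multiplies the number remaining by at most
$1-1/\nu(q)\le e^{-1/\nu(q)}$. The Chinese remainder theorem combines the choices.
\end{proof}

The last lemma counts the ways of covering what is left. The factor $r!$ reflects
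the ways of matching $r$ integers with $r$ primes. The integers need not be
distinct modulo these primes.

\begin{lemma}\label{lem:count}
Let $\calR$ be a set of $r\ge0$ integers, and let $y\ge1$. Let $V$ be a product
of at least $r$ distinct odd primes, none exceeding $y$. Then the proportion of
classes $n\pmod V$ satisfying
\[
  (n-c,V)>1\qquad\text{for all }c\in\calR
\]
is at least $f(r)=r!/y^r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $r\ge1$. There are at
least $r$ odd primes up to $y$, so $y\ge2r$. Hence $f(j-1)=(y/j)f(j)\ge2f(j)$ for
$1\le j\le r$, and therefore
\[
  f(r-k)\ge2^{k-1}f(r-1)\ge kf(r-1)\qquad(1\le k\le r).
\]
Fix a prime $q\mid V$. Suppose that the classes modulo $q$ which meet $\calR$
contain $k_1,\dots,k_h$ of its elements, so that $k_1+\dots+k_h=r$. If $n$ lies
in the $i$-th class, then $q\mid n-c$ for $k_i$ elements $c\in\calR$. Apply the
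induction hypothesis to the other $r-k_i$ elements and the modulus $V/q$. By the
Chinese remainder theorem, the proportion in question is at least
\[
  \frac1q\sum_{i=1}^h f(r-k_i)\ge\frac{f(r-1)}{y}\sum_{i=1}^h k_i=f(r).\qedhere
\]
\end{proof}

\section{Proof of the theorem}

We shall construct an integer $WV=x^{o(1)}$ and a large set $\calS$ of odd
numbers such that any representation $n=p+2^a+2^b$ of an element of $\calS$ has
$p\mid WV$.

Given $\eta>0$, fix $0<\varepsilon<1/4$ with $4/(1-4\varepsilon)<4+\eta$. From
now on $x$ is large, and implied constants may depend on $\varepsilon$. Put
\[
  L=\log x,\qquad H=\frac{L}{\log2},\qquad
  D=L^{\varepsilon},\qquad M=L^{1/2-\varepsilon},\qquad
  K=\left\lfloor\frac{\log(M/D)}{\log\log L}\right\rfloor,
\]
and let $m$ be the integer with $H/K<2^m\le2H/K$. Define
\[
  W_0=\prod_{0\le s<m}q_{2^{s+1}}\le\prod_{0\le s<m}\big(2^{2^s}+1\big)=2^{2^m}-1.
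\]
Let $W_1$ be the product of those primes in
\[
  \{q:q\le D\}\cup\{q_d:D<d\le M\}
\]
which do not divide $2W_0$. This union is disjoint, since $q_d>d$. It has at most
$M$ members, each less than $2^M$. So $W=2W_0W_1$ satisfies
\begin{equation}\label{eq:W}
  \log W\le(1+2^m+M^2)\log2\le\frac{2L}{K}+O(L^{1-2\varepsilon})
  =\left(\frac{4}{1-4\varepsilon}+o(1)\right)\frac{L\log\log L}{\log L}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:greedy} with $Q=W_1$ and
\[
  \calC=\big\{2^a\big(1+2^{t2^m}\big):\ a,t\in\mathbb Z,\ 0\le a\le H,\ 0\le t<K\big\}.
\]
Trivially $\nu(q)\le q$. Also $\nu(q_d)\le Kd$, because $2^a$ takes only $d$
values modulo $q_d$. Hence, by \eqref{eq:primes} and the choice of $K$,
\begin{align*}
  \sum_{q\mid W_1}\frac1{\nu(q)}
  &\ge\sum_{q\le D}\frac1q+\frac1K\sum_{D<d\le M}\frac1d-3\\
  &\ge\log\log D+\frac{\log(M/D)}{K}-O(1)\ \ge\ 2\log\log L-O(1).
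\end{align*}
The term $-3$ allows for the omitted primes $2$ and $q_{2^{s+1}}$. They account
for at most $1/2+\sum_{s\ge0}2^{-s-1}$ in the sum over $q\le D$, and at most
$\sum_{s\ge0}2^{-s-1}$ in the sum over $d$. We obtain a class $\beta\pmod{W_1}$
for which the set $\calR=\{c\in\calC:(\beta-c,W_1)=1\}$ has size
\begin{equation}\label{eq:r}
  r\ll\frac{KH}{(\log L)^2}\ll\frac{L}{\log L\,\log\log L}.
\end{equation}
Since $2$, $W_0$ and $W_1$ are pairwise coprime, we may take $\beta$ to be odd
and divisible by $W_0$.

The number $W$ has at most $1+m+M\ll\sqrt L$ prime factors. By \eqref{eq:primes}
and \eqref{eq:r}, we can therefore choose $r$ distinct primes up to $L$ that do
not divide $W$. They are odd. Let $V$ be their product, and put
\[
  \calS=\big\{1\le n\le x:\ n\equiv\beta\ (\mathrm{mod}\ W),\
  (n-c,V)>1\text{ for all }c\in\calR\big\}.
\]
By Lemma~\ref{lem:count} with $y=L$, the two conditions on $n$ hold for at least
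$Vr!/L^r$ classes modulo $WV$. Moreover $WV\le WL^r=x^{o(1)}$ by \eqref{eq:W} and
\eqref{eq:r}, so each class contains at least $x/(2WV)$ integers in $[1,x]$. The
inequality $r!\ge z^re^{-z}$ with $z=L/\log L$, together with \eqref{eq:r}, gives
\[
  \frac{r!}{L^r}\ge\exp\left(-r\log\log L-\frac{L}{\log L}\right)
  \ge\exp\left(-O\Big(\frac{L}{\log L}\Big)\right).
\]
In view of \eqref{eq:W}, it follows that
\begin{equation}\label{eq:S}
  |\calS|\ge\frac{x}{2W}\cdot\frac{r!}{L^r}
  \ge x\exp\left(-\Big(\frac{4}{1-4\varepsilon}+o(1)\Big)
  \frac{L\log\log L}{\log L}\right).
\end{equation}

Every element of $\calS$ is odd. Suppose that $n\in\calS$ can be written as
$n=p+2^a+2^b$ with $0\le a\le b$, so that $b\le H$. We show that $p\mid WV$.

If $2^m\nmid b-a$, then $b-a=2^su$ with $s<m$ and $u$ odd. In this case
$2^{2^s}+1$ divides $2^{b-a}+1$, so $q_{2^{s+1}}$ divides $2^a+2^b$. It also
divides $n$, because $W_0\mid n$. Hence $p=q_{2^{s+1}}$, which divides $W$.

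If $2^m\mid b-a$, then $b-a=t2^m$ with $0\le t\le H/2^m<K$. Thus $c=2^a+2^b$
belongs to $\calC$, and $p=n-c$. For $c\notin\calR$ we have
$(p,W_1)=(\beta-c,W_1)>1$, while for $c\in\calR$ we have $(p,V)>1$ by the
definition of $\calS$. Again $p\mid WV$.

Since $WV\le x$ has at most $H$ prime factors, there are at most $H(H+1)^2$
possibilities for the triple $p,a,b$. Therefore
\[
  N(x)\ge|\calS|-O(L^3).
\]
As $L=\log x$ and $4/(1-4\varepsilon)<4+\eta$, the theorem follows from
\eqref{eq:S}.
\end{proof}

\end{document}
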